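\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathscr X_S}

\title{\textbf{A short proof of the Bryant conjecture\\ for minimal hypersurfaces in $S^4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qian and Tao that a piece of minimal hypersurface in $S^4$ with constant scalar curvature and three distinct principal curvatures is locally congruent to Cartan's minimal isoparametric hypersurface. The main step shows that, for fixed $S>3$, the Taylor series of all minimal pieces with $|A|^2\equiv S$ form a compact set. We deduce this from the Nullstellensatz and the method of majorants, without having to exclude complex characteristics. Rigidity then follows from the maximum principle for $\tr A^3$.
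\end{abstract}

\section{Introduction}

A minimal hypersurface $M^3$ of the unit sphere $S^4$ with shape operator $A$ has scalar curvature $6-S$, where $S=|A|^2$. The case of constant $S$ has been studied since the work of Simons~\cite{Simons} and of Chern, do Carmo and Kobayashi~\cite{CDK}. Peng and Terng~\cite{PT1,PT2} treated closed hypersurfaces whose principal curvatures are everywhere distinct. Chang~\cite{Chang} showed by a local argument that a multiple principal curvature at a single point forces $S\in\{0,3\}$. Hence all closed examples are isoparametric. By de Almeida and Brito~\cite{AB} and Chang~\cite{ChangCMC}, this remains true when minimality is relaxed to constant mean curvature.

Chang's paper~\cite{Chang} records Bryant's expectation that closedness plays no role.

\medskip
\noindent\textbf{Bryant Conjecture.} Every minimal hypersurface of $S^4$ with constant scalar curvature, however small, is isoparametric.
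\medskip

For related local results in higher dimensions, see~\cite{ABSW,CCL}. The three-dimensional case left open by Chang was settled recently by Qian and Tao~\cite{QT}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
If a local minimal hypersurface $M^3\subset S^4$ has constant scalar curvature and its three principal curvatures are everywhere distinct, then these curvatures are constant, and $M^3$ is locally congruent to Cartan's minimal isoparametric hypersurface.
\end{theorem}

\begin{remark}
Here \emph{local hypersurface} stands for any connected, smoothly immersed hypersurface, complete or not. All arguments are local, so we may always fix a unit normal.
\end{remark}

The same proof gives the whole conjecture.

\begin{corollary}\label{cor:main}
Every local minimal hypersurface of $S^4$ with constant scalar curvature is isoparametric, and has $S=0$, $3$ or $6$.
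\end{corollary}

We keep two ideas of~\cite{QT}. The first is to extremize $f=\tr A^3$ over all local solutions at once, written as normalized graphs. The second is a sequence of identities that bounds every $\nabla^mA$ (Lemma~\ref{lem:bounds}). The difficulty is to show that an extremum is attained on an actual hypersurface. Qian and Tao do so by proving that the system $\tr A=0$, $|A|^2=S$, $|\nabla A|^2=S(S-3)$ has no complex characteristic. This takes an elimination of the $21$ independent components of $\nabla^3A$ and a positivity certificate built from polynomials of degree up to nine. They then study critical points of $f$ through a second long calculation, of $|\nabla^3A|^2$ and $\Delta\nabla^2A$.

Neither calculation is needed here. We use the entire sequence of identities as differential equations for the limit $u$ of a sequence of Taylor series. Its symbols are the forms $\nabla^mA(\xi,\dots,\xi)$. If they have a common null zero $v$, then $u$ vanishes on the complex lines through $v$ and $\bar v$. The derivatives along these two lines are the only ones of high order that the equations fail to determine. So $u$ converges whether or not there is a characteristic. The second calculation is replaced by the sign of the Hessian of $f$ at a maximum.

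The use of extrema of $f$, and the estimate in Lemma~\ref{lem:zero}, go back to Peng and Terng~\cite{PT1,PT2}. Lemma~\ref{lem:chang} is Chang's theorem. We need it only for actual hypersurfaces, as published, but we include a proof, which is a variant of Chang's argument as presented in~\cite{QT}. Lemma~\ref{lem:majorant} is a form of the classical majorant argument for Goursat problems; compare Riquier~\cite{Riquier}. The geometric results quoted without proof are Simons' identity, the Bochner formula of Peng and Terng, and Cartan's classification.

Section~\ref{sec:lemmas} fixes notation and proves three pointwise lemmas. Section~\ref{sec:compact}, which is independent of those lemmas, proves the compactness theorem. Section~\ref{sec:proof} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Basic notations and three pointwise lemmas}\label{sec:lemmas}

\subsection{Tensor convention}

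Let $g$, $\nu$ and $h=g(A\,\cdot,\cdot)$ be the metric, the unit normal and the second fundamental form of $M^3\subset S^4$. In an orthonormal frame, $h_{ijk}$, $h_{ijkl}$, $h_{ijklm}$ denote the covariant derivatives of $h$, taken from left to right. For other tensors we use a semicolon. Put $T_{ijk}=h_{ijk}$ and $U_{ijkl}=h_{ijkl}$. By the Codazzi equation, all these tensors are symmetric in their first three indices. The Gauss equation and the Ricci identity read
\begin{gather}
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+h_{ik}h_{jl}-h_{il}h_{jk},\notag\\
K_{i_1\dots i_r;kl}-K_{i_1\dots i_r;lk}=\sum_{s,m}K_{i_1\dots i_{s-1}m\,i_{s+1}\dots i_r}R_{mi_skl}.\label{eq:ricci}
\end{gather}
In particular,
\begin{equation}\label{eq:Z}
Z_{ijkl}:=U_{ijkl}-U_{ijlk}=h_{jk}\delta_{il}-h_{jl}\delta_{ik}+(A^2)_{jk}h_{il}-(A^2)_{jl}h_{ik}+(i\leftrightarrow j).
\end{equation}
At a given point we use a basis with $h_{ij}=\lambda_i\delta_{ij}$. Then \eqref{eq:Z} says that $U_{ijkl}$ is symmetric in all four indices unless they form two different pairs, and that
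\begin{equation}\label{eq:pairs}
U_{iijj}-U_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j).
\end{equation}

\subsection{Geometric preliminaries and reduction}\label{sec:reduction}

Let $M$ be minimal with constant $S$. Simons' identity~\cite{Simons} gives
\begin{equation}\label{eq:simons}
\Delta h=(3-S)h,\qquad C:=|T|^2=S(S-3).
\end{equation}
So either $S>3$, or $S\in\{0,3\}$ and $\nabla h=0$. In the second case the principal curvatures are not all distinct. Otherwise \eqref{eq:pairs} would give $\lambda_i\lambda_j=-1$ for all $i\ne j$, and hence $(\lambda_1\lambda_2\lambda_3)^2=-1$.

From now on we fix $S>3$, and a \emph{local solution} is a local minimal hypersurface of $S^4$ with $|A|^2\equiv S$. Nothing is assumed about multiplicities.

Put $f=\tr A^3=3\lambda_1\lambda_2\lambda_3$, so that $\lambda_i^3=\frac S2\lambda_i+\frac f3$. For cyclic $(i,j,k)$ put $\mu_i=\lambda_j-\lambda_k$. The vectors $(1,1,1)$, $(\lambda_i)$ and $(\mu_i)$ form an orthogonal basis of $\mathbb R^3$, and
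\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_i^2=2S-3\lambda_i^2,\qquad \mu_i\mu_j=-(S+3\lambda_i\lambda_j)\quad(i\neq j),\\
\sum_i\mu_i^2=3S,\qquad \sum_i\lambda_i\mu_i^2=-3f,\qquad \sum_i\lambda_i^2\mu_i^2=\frac{S^2}2.
\end{gathered}
\end{equation}
Differentiating $\tr h=0$ and $|h|^2=S$ gives $\sum_iT_{iik}=\sum_i\lambda_iT_{iik}=0$. Thus there are numbers $y_k$ with
\begin{equation}\label{eq:y}
T_{iik}=\mu_iy_k .
\end{equation}
A second differentiation gives
\begin{equation}\label{eq:traceU}
\sum_iU_{iikl}=0,\qquad \sum_i\lambda_iU_{iikl}=-Q_{kl},\qquad\text{where } Q_{kl}=\sum_{i,j}T_{ijk}T_{ijl}.
\end{equation}

\subsection{A Bochner-type identity}

The formula of Peng and Terng~\cite{PT1,PT2} for $\Delta|\nabla h|^2$ states, in dimension three and for constant $S$, that
\[
|U|^2=(S-9)C+3\sum_{i,j,k}(\lambda_i^2-2\lambda_i\lambda_j)T_{ijk}^2 .
\]
After symmetrization this becomes
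\[
3(S-3)C-|U|^2=\sum_{i,j,k}\bigl[2S-2(\lambda_i^2+\lambda_j^2+\lambda_k^2)+(\lambda_i+\lambda_j+\lambda_k)^2\bigr]T_{ijk}^2 .
\]
The bracket vanishes for distinct indices. By \eqref{eq:y} and \eqref{eq:mu}, the coefficient of $y_k^2$ on the right is
\[
3\sum_i(2S-\lambda_k^2+4\lambda_i\lambda_k)\mu_i^2-2(2S+3\lambda_k^2)\mu_k^2
=10S^2+45S\lambda_k^2-90\lambda_k^4=5(S+6\lambda_k^2)\mu_k^2 .
\]
Therefore, as also observed in~\cite{QT},
\begin{equation}\label{eq:bochner}
|U|^2\le 3S(S-3)^2,\qquad\text{with equality if } y_1=y_2=y_3=0 .
\end{equation}

\subsection{Three pointwise lemmas}

\begin{lemma}[Chang~\cite{Chang}]\label{lem:chang}
A local solution has three distinct principal curvatures at every point.
\end{lemma}

\begin{proof}
Suppose that $A=\operatorname{diag}(\lambda,\lambda,-2\lambda)$ at some point, so $S=6\lambda^2$. Greek indices run over $\{1,2\}$. By \eqref{eq:y}, $T_{33k}=0$ and $T_{11k}=-T_{22k}$. Rotate $e_1,e_2$ so that $T_{123}=0$, and put
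\[
B=e_1\otimes e_1-e_2\otimes e_2,\qquad B'=e_1\otimes e_2+e_2\otimes e_1,\qquad G_\alpha=e_\alpha\otimes e_3+e_3\otimes e_\alpha .
\]
The matrices $T_k=(T_{ijk})_{i,j}$ then have the form
\[
T_1=rB+sB'+tG_1,\qquad T_2=sB-rB'-tG_2,\qquad T_3=tB .
\]
With $a=t^2$ and $b=r^2+s^2$ we have $C=6a+4b$. We shall find incompatible bounds for $\lambda^2\mathcal N+\lambda\mathcal P$, where
\[
\mathcal N=\sum U_{ijk3}^2,\qquad \mathcal P=\sum T_{ijk}T_{lmk}U_{ijlm}.
\]

\emph{Lower bound.} Differentiating $|T|^2=C$ twice in the direction $e_3$ gives $\mathcal N=-\sum T_{ijk}h_{ijk33}$. Since $\sum h_{lm}h_{lmijk}=-3\lambda h_{33ijk}$, contracting $\nabla^3|h|^2=0$ with $T$ gives $\mathcal P=\lambda\sum T_{ijk}h_{33ijk}$. By the Codazzi equation,
\[
h_{ijk33}-h_{33ijk}=Z_{ijk3;3}+(T_{ij3;k3}-T_{ij3;3k})+Z_{i3j3;k}.
\]
We contract each term with $T_{ijk}$, using \eqref{eq:ricci}, \eqref{eq:Z} and the relations $(A^2)_{ij;k}=(\lambda_i+\lambda_j)T_{ijk}$, $|T_3|^2=2a$ and $\sum\lambda_iT_{ijk}^2=4\lambda b$. The three results are
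\begin{align*}
2\sum T_{ijk}\bigl[T_{jk3}\delta_{i3}+(A^2)_{jk;3}h_{i3}-(A^2)_{j3}T_{ik3}\bigr]&=4(1-8\lambda^2)a,\\
(1-2\lambda^2)\sum T_{ij\alpha}\bigl[T_{ij\alpha}+2\delta_{i3}T_{\alpha j3}\bigr]&=(1-2\lambda^2)(8a+4b),\\
\sum T_{ijk}\bigl[(1-4\lambda^2)T_{ijk}-2\lambda(A^2)_{ij;k}\bigr]&=(1-4\lambda^2)(6a+4b)-16\lambda^2b .
\end{align*}
Adding them, we get
\[
\mathcal N+\mathcal P/\lambda=(12S-18)a+\bigl(\tfrac{20}3S-8\bigr)b\ge\tfrac53(S-3)C ,
\]
and so
\begin{equation}\label{eq:lower}
\lambda^2\mathcal N+\lambda\mathcal P\ge\tfrac5{18}C^2 .
\end{equation}

\emph{Upper bound.} By \eqref{eq:traceU}, $3\lambda U_{33kl}=Q_{kl}$, where
\[
Q_{11}=Q_{22}=2a+2b,\quad Q_{33}=2a,\quad Q_{12}=0,\quad Q_{13}=2rt,\quad Q_{23}=2st .
\]
By \eqref{eq:pairs} and \eqref{eq:traceU} it follows that $U_{1133}=U_{2233}=-\frac12U_{3333}=-a/(3\lambda)$. Put $\mathcal N_0=\sum U_{\alpha\beta\gamma\delta}^2$ and $\mathcal N_1=\sum U_{\alpha\beta\gamma3}^2$. Then
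\[
\mathcal N=\mathcal N_1+3\sum U_{\alpha\beta33}^2+3\sum U_{33\alpha3}^2+U_{3333}^2=\mathcal N_1+\frac{10a^2+12ab}{9\lambda^2}.
\]
Let $[\,\cdot,\cdot\,]$ be the symmetric bilinear form with $[Y,Y]=\sum U_{ijlm}Y_{ij}Y_{lm}$. The trace relations give
\begin{align*}
[B,B]+[B',B']&=-U_{3311}-U_{3322}=-4(a+b)/(3\lambda),\\
[G_1,G_1]+[G_2,G_2]&=2\textstyle\sum_\alpha(U_{\alpha\alpha33}+U_{33\alpha\alpha})=(4a+8b)/(3\lambda),\\
[B,G_1]+[B',G_2]&=-2U_{3313}=-4rt/(3\lambda),\\
[B',G_1]-[B,G_2]&=-2U_{3323}=-4st/(3\lambda).
\end{align*}
Now $\mathcal P=\sum_k[T_k,T_k]$ equals $a[B,B]$ plus these four quantities multiplied by $b$, $a$, $2rt$ and $2st$ respectively. Hence $\lambda\mathcal P=\lambda a[B,B]+\frac43(a^2-ab-b^2)$, and
\[
\lambda^2\mathcal N+\lambda\mathcal P=\lambda^2\mathcal N_1+\lambda a[B,B]+\tfrac{22}9a^2-\tfrac43b^2 .
\]
By the Cauchy--Schwarz inequality, $[B,B]^2=(U_{1111}+U_{2222}-2U_{1122})^2\le\frac83\mathcal N_0$. Thus $\lambda a[B,B]\le\frac14\lambda^2\mathcal N_0+\frac83a^2$. Finally $\mathcal N_0+4\mathcal N_1\le|U|^2$ and $a\le C/6$, while $\lambda^2|U|^2\le\frac12C^2$ by \eqref{eq:bochner}. So
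\[
\lambda^2\mathcal N+\lambda\mathcal P\le\tfrac14\lambda^2|U|^2+\tfrac{46}9a^2\le\bigl(\tfrac18+\tfrac{23}{162}\bigr)C^2=\tfrac{173}{648}C^2 .
\]
Since $\frac5{18}=\frac{180}{648}$ and $C>0$, this contradicts \eqref{eq:lower}.
\end{proof}

The next two lemmas bound $S$ from opposite sides.

\begin{lemma}\label{lem:zero}
If $f$ vanishes at some point of a local solution, then $S\ge6$.
\end{lemma}

\begin{proof}
At that point $A=\operatorname{diag}(\lambda,0,-\lambda)$ with $\lambda>0$ and $S=2\lambda^2$. By \eqref{eq:y},
\[
Q_{jj}=2T_{123}^2+3Sy_j^2+2\mu_j^2\sum_{k\ne j}y_k^2,\qquad(\mu_1^2,\mu_2^2,\mu_3^2)=\bigl(\tfrac S2,2S,\tfrac S2\bigr).
\]
So $Q_{22}$ is the largest diagonal entry of $Q$, and $Q_{22}\ge C/3$. Now \eqref{eq:traceU} and \eqref{eq:pairs} give
\begin{align*}
U_{3322}-U_{1122}&=Q_{22}/\lambda\ge\tfrac23\lambda(S-3),\\
U_{2233}-U_{2211}&=Q_{22}/\lambda+2\lambda\ge\tfrac23\lambda S,\\
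U_{3311}-U_{1133}&=\lambda(S-2).
\end{align*}
Together with \eqref{eq:bochner} and the inequality $x^2+y^2\ge\frac12(x-y)^2$, these yield
\[
3S(S-3)^2\ge3\sum_{i\ne j}U_{iijj}^2\ge\frac{3S}4\Bigl[\frac49(S-3)^2+\frac49S^2+(S-2)^2\Bigr].
\]
This is equivalent to $(19S-42)(S-6)\ge0$, and $S>3$.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $p$ be a critical point of $f$ on a local solution. Then $\Delta f=3(3-S)f$ at $p$. If moreover $p$ is a local maximum and $f(p)>0$, then $S<6$.
\end{lemma}

\begin{proof}
We compute at $p$. By Lemma~\ref{lem:chang} every $\mu_i$ is nonzero. Since $f_{;k}=3\sum_i\lambda_i^2T_{iik}=-3\mu_1\mu_2\mu_3y_k$, all $y_k$ vanish. Hence $6T_{123}^2=C$, $Q_{kl}=\frac C3\delta_{kl}$, and equality holds in \eqref{eq:bochner}. Also
\[
f_{;jj}=3\sum_i\lambda_i^2U_{iijj}+6\sum_{i,m}\lambda_iT_{imj}^2=3\sum_i\lambda_i^2U_{iijj}-C\lambda_j .
\]
Summing over $j$ and using \eqref{eq:simons} proves the first assertion. For $\{j,k,l\}=\{1,2,3\}$, \eqref{eq:traceU} turns the same formula into
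\begin{equation}\label{eq:hess}
f_{;jj}=3\sum_i(\lambda_i-\lambda_k)(\lambda_i-\lambda_l)U_{iijj}=3(\lambda_j-\lambda_k)(\lambda_j-\lambda_l)U_{jjjj}.
\end{equation}

Next we determine $U$. From $\nabla|T|^2=0$ we get $U_{123m}=0$ for all $m$. For $\{j,k,l\}=\{1,2,3\}$, the vector $(U_{iijk})_i$ is a multiple of $(\mu_i)$ by \eqref{eq:traceU}. Its $l$-th entry is $U_{123l}=0$, so the whole vector vanishes. Thus only components with paired indices remain, and $|U|^2\le3\sum_{i,j}U_{iijj}^2$.

Again by \eqref{eq:traceU}, we can write $3U_{iijj}=(3-S)\lambda_i+\mu_i\mu_jw_j$. By \eqref{eq:mu}, the relation \eqref{eq:pairs} becomes $w_j-w_i=\lambda_j-\lambda_i$. So there is a number $c$ with
\begin{equation}\label{eq:Ucrit}
3U_{iijj}=(3-S)\lambda_i+\mu_i\mu_j(\lambda_j+c).
\end{equation}
It follows from \eqref{eq:mu} that
\[
3S(S-3)^2=|U|^2\le3\sum_{i,j}U_{iijj}^2=S(S-3)^2+S\Bigl(\frac{S^2}2-6fc+3Sc^2\Bigr),
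\]
that is,
\begin{equation}\label{eq:c}
(S-2)(S-6)\le2c\,(Sc-2f).
\end{equation}

Suppose now that $p$ is a local maximum, that $f(p)>0$, and that $S\ge6$. Order the principal curvatures so that $\lambda_1>0>\lambda_2>\lambda_3$. Then \eqref{eq:hess} gives $U_{2222}\ge0\ge U_{3333}$, and \eqref{eq:Ucrit} gives
\[
3U_{jjjj}=(3+S-3\lambda_j^2)\lambda_j+c\mu_j^2=\tfrac12(6-S)\lambda_j-f+c\mu_j^2 .
\]
For $j=2$ the first expression shows that $c>0$, because $\lambda_2<0$ and $3\lambda_2^2\le S$. For $j=3$ the second shows that $c\mu_3^2\le f$. As $\mu_3^2=\frac S2-3\lambda_1\lambda_2>\frac S2$, we obtain $0<Sc<2f$. The right side of \eqref{eq:c} is then negative, which contradicts $S\ge6$.
\end{proof}

\section{Compactness of the space of local minimal hypersurfaces}\label{sec:compact}

\subsection{Normalized graphs}

Let $\varepsilon_1,\dots,\varepsilon_5$ be the standard basis of $\mathbb R^5$. Given a point of a hypersurface, we can move it to $\varepsilon_5$, and its normal to $\varepsilon_4$, by an element of $O(5)$. Nearby, the hypersurface is then a \emph{normalized graph}
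\[
X(x)=\Bigl(x,\;u(x),\;\sqrt{1-|x|^2-u(x)^2}\Bigr),\qquad x\in\mathbb R^3,\quad u(0)=0,\quad Du(0)=0 .
\]
Write $j^ku$ for the list of derivatives of $u$ of order at most $k$. In the coordinates $x$, both $g$ and $\nu$ are analytic functions of $(x,j^1u)$, and $h_{ij}=\langle\partial_i\partial_jX,\nu\rangle$. By induction on $m$,
\begin{equation}\label{eq:triangular}
(\nabla^mh)_{i_1\dots i_{m+2}}=\phi(x,j^1u)\,\partial_{i_1}\cdots\partial_{i_{m+2}}u+\mathcal R_{i_1\dots i_{m+2}}(x,j^{m+1}u).
\end{equation}
Here $\phi$ and $\mathcal R$ are universal functions, analytic in $(x,j^1u)$ near $0$ and polynomial in the higher derivatives. At the origin, $g_{ij}=\delta_{ij}$, $\phi=1$ and $A=D^2u(0)$.

Let $\X\subset\mathbb R[[x_1,x_2,x_3]]$ be the set of Taylor series at $0$ of all functions $u$ whose normalized graph is a local solution. We give $\mathbb R[[x_1,x_2,x_3]]$ the topology of coefficientwise convergence.

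\subsection{Uniform bounds for the covariant derivatives of $A$}

The following observation is taken from~\cite{QT}.

\begin{lemma}\label{lem:bounds}
For each $m\ge0$ there is a polynomial $P_m$ in complete contractions of products of $h,\dots,\nabla^{m-1}h$, depending only on $m$ and $S$, such that $|\nabla^mh|^2=P_m$ on every local solution.
\end{lemma}

\begin{proof}
Say that a tensor has \emph{level} $m$ if it is a universal linear combination of contractions of products of $g,h,\dots,\nabla^mh$. The curvature $R$ has level $0$, and $\nabla R$ has level $1$. By \eqref{eq:ricci}, $\Delta\nabla K-\nabla\Delta K$ is a sum of contractions of $R\otimes\nabla K$ and $\nabla R\otimes K$. Starting from \eqref{eq:simons}, induction shows that $\Delta\nabla^mh$ has level $m$.

Take $P_0=S$. If $P_m$ has been found, then $\Delta P_m$ has level $m$ by the Leibniz rule. Hence so does $|\nabla^{m+1}h|^2=\frac12\Delta P_m-\langle\nabla^mh,\Delta\nabla^mh\rangle$.
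\end{proof}

By induction, each $|\nabla^mh|$ is bounded in terms of $m$ and $S$. By \eqref{eq:triangular}, each Taylor coefficient is then bounded on $\X$. So the closure $\overline{\X}$ is compact, by Tychonoff's theorem.

\subsection{The equations of a limit series}

Let $u$ be a formal power series. An \emph{equation of order $N$ for $u$} is a complex-valued analytic function $E(x,(u_\alpha)_{|\alpha|\le N})$, defined near $(0,j^Nu(0))$, such that the formal series $E(x,j^Nu)$ is zero. Its \emph{symbol} is the form
\[
\sum_{|\alpha|=N}\frac{\partial E}{\partial u_\alpha}\bigl(0,j^Nu(0)\bigr)\,\xi^\alpha .
\]
Taking the total derivative of an equation with respect to $x_i$ multiplies its symbol by $\xi_i$.

Fix $u\in\overline{\X}$. The tensors $\nabla^mh$ at the origin are defined for $u$ by \eqref{eq:triangular}. By continuity, $h$ and $T=\nabla h$ are symmetric and trace-free there, and
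\begin{equation}\label{eq:limit}
|h|^2=S,\qquad\sum_{i,j}h_{ij}T_{ijk}=0,\qquad|T|^2=S(S-3)>0 .
\end{equation}
The expressions
\[
H=\tr_gh,\qquad E_m=\tfrac12\bigl(|\nabla^mh|^2-P_m\bigr)\quad(m\ge0)
\]
are equations for $u$, of orders $2$ and $m+2$. Indeed they vanish on $\X$, and each of their Taylor coefficients is a polynomial in finitely many coefficients of $u$. By \eqref{eq:triangular}, their symbols are
\[
q(\xi)=\xi_1^2+\xi_2^2+\xi_3^2,\qquad\sigma_m(\xi)=(\nabla^mh)(\xi,\dots,\xi).
\]
Let $\mathcal I\subset\mathbb C[\xi_1,\xi_2,\xi_3]$ be the ideal generated by $q$ and all the $\sigma_m$. Taking linear combinations of total derivatives, we see that
\begin{equation}\label{eq:symbols}
\text{every form of degree $N$ in $\mathcal I$ is the symbol of an equation of order $N$ for $u$.}
\end{equation}

Suppose that $\mathcal I$ has a zero $v\in\mathbb C^3\setminus\{0\}$. The generators are real, so $\bar v$ is a zero too. Since $q(v)=0$, we may scale $v$ so that $v=e_1+\sqrt{-1}\,e_2$ for some orthonormal basis $e_1,e_2,e_3$ of $\mathbb R^3$. Introduce complex linear coordinates $z$ by $x=z_1v+z_2\bar v+z_3e_3$. The symbols of $\partial/\partial z_1$, $\partial/\partial z_2$, $\partial/\partial z_3$ are
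\[
\eta_1=v\cdot\xi,\qquad\eta_2=\bar v\cdot\xi,\qquad\eta_3=e_3\cdot\xi,
\]
and $q=\eta_1\eta_2+\eta_3^2$. The next lemma is the key to the proof.

\begin{lemma}\label{lem:key}
In this situation the following hold.
\begin{itemize}
\item[(a)] For all large $N$, the ideal $\mathcal I$ contains every monomial of degree $N$ in $\eta_1,\eta_2,\eta_3$ other than $\eta_1^N$ and $\eta_2^N$.
\item[(b)] $\partial_{z_1}^ku(0)=\partial_{z_2}^ku(0)=0$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell\ne0$ be a real linear form. On the plane $\ell=0$, the form $q$ is definite and has two conjugate zero lines. So any real form that vanishes at a nonzero common zero of $q$ and $\ell$ lies in the real ideal $(q,\ell)$. Applying this to the linear form $\eta_3$, we get
\[
\sigma_0\equiv\eta_3\ell,\qquad\sigma_1\equiv\eta_3\rho\pmod q,
\]
with real forms $\ell$ and $\rho$ of degrees $1$ and $2$. Here $\ell\ne0$, because $h$ is trace-free and nonzero.

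If $q,\ell,\rho$ had a nonzero common zero, the same remark would give $\rho\in(q,\ell)$. Then $\sigma_1=\ell_1q+\ell_2\sigma_0$ with real linear forms $\ell_1,\ell_2$, so $T$ would be the symmetrization of $\ell_1\otimes g+\ell_2\otimes h$. But $T$ is orthogonal to both summands, since it is trace-free and satisfies \eqref{eq:limit}. This would give $T=0$, contrary to \eqref{eq:limit}.

By the Nullstellensatz, the ideal $(q,\ell,\rho)$ therefore contains all forms of large degree. Hence $\mathcal I$ contains all forms of large degree that are divisible by $\eta_3$. As $\eta_1\eta_2=q-\eta_3^2$, it also contains those divisible by $\eta_1\eta_2$.

(b) It suffices to show that the series $u(sv)$ is zero, since $u$ is real. Suppose that $u(sv)=cs^k+O(s^{k+1})$ with $c\ne0$, so $k\ge2$. Replace $u$ by its Taylor polynomial of degree $k$, which does not change $\sigma_{k-2}$. Extend $X$, $g$, $\nu$ and $h$ holomorphically to a neighborhood of $0\in\mathbb C^3$. Since $q(v)=0$, the curve $\gamma(s)=X(sv)$ satisfies
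\[
\gamma(s)=\Bigl(sv,\;u(sv),\;\sqrt{1-u(sv)^2}\Bigr),\qquad\gamma''(s)=k(k-1)c\,s^{k-2}\varepsilon_4+O(s^{k-1}).
\]
We have $\nu=\varepsilon_4+O(s)$ along $\gamma$. So the tangential and normal parts of $\gamma''$ are
\[
\nabla_{\gamma'}\gamma'=O(s^{k-1}),\qquad h(\gamma',\gamma')=k(k-1)c\,s^{k-2}+O(s^{k-1}).
\]
Differentiate the second relation $k-2$ times at $s=0$. By the first, all terms containing a covariant derivative of $\gamma'$ vanish. What remains is $\sigma_{k-2}(v)=k!\,c\ne0$, which is impossible for a zero of $\mathcal I$.
\end{proof}

\subsection{Compactness of $\X$}

\begin{lemma}\label{lem:majorant}
Let $u\in\mathbb C[[z_1,z_2,z_3]]$, and let $\Lambda$ be a set of multi-indices of length $N$. Assume that for each $\alpha\in\Lambda$ there is an equation of order $N$ for $u$ with symbol $\eta^\alpha$, where $\eta_j$ is the symbol of $\partial/\partial z_j$. Assume also that $D^\gamma u(0)=0$ whenever $|\gamma|>N$ and $\gamma\notin\Lambda+\mathbb Z_{\ge0}^3$. Then $u$ converges near $0$.
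\end{lemma}

\begin{proof}
Let $w$ be $u$ minus its Taylor polynomial of degree $N$. The equations take the form
\[
D^\alpha w=\Phi_\alpha\bigl(z,(D^\beta w)_{|\beta|\le N}\bigr),\qquad\alpha\in\Lambda,
\]
where $\Phi_\alpha$ is a convergent power series. It has no constant term, and by the hypothesis on the symbol its linear part contains no $D^\beta w$ with $|\beta|=N$.

Write $\theta\ll\theta'$ if each coefficient of $\theta$ is bounded in modulus by the corresponding coefficient of $\theta'$. Let $|\Phi_\alpha|$ be the series obtained from $\Phi_\alpha$ by taking the moduli of its coefficients, and put
\[
\varphi(t)=\sum_{k\ge1}\ \max_{|\gamma|=N+k}|D^\gamma w(0)|\,\frac{t^k}{k!},\qquad
G(t,y)=\sum_{\alpha\in\Lambda}|\Phi_\alpha|\bigl(t,t,t,(t^{N-|\beta|}y)_{|\beta|\le N}\bigr).
\]
Then $G$ converges near $(0,0)$, has nonnegative coefficients, and satisfies $G(0,0)=G_y(0,0)=0$.

With $t=z_1+z_2+z_3$ we have $z_j\ll t$ and $D^\beta w\ll t^{N-|\beta|}\varphi(t)$ for $|\beta|\le N$. Hence $D^\alpha w\ll G(t,\varphi(t))$ for $\alpha\in\Lambda$. Every nonzero $D^\gamma w(0)$ is a derivative at $0$ of some such $D^\alpha w$. So, as series in the single variable $t$,
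\[
\varphi(t)\ll G(t,\varphi(t)).
\]
By the implicit function theorem there is a convergent series $\psi$ with $\psi=G(t,\psi)$ and $\psi(0)=0$. Since $G_y(0,0)=0$, the coefficient of $t^k$ in $G(t,\varphi)$ is a polynomial, with nonnegative coefficients, in the coefficients of $\varphi$ of degree less than $k$. Induction on $k$ gives $\varphi\ll\psi$. Thus $w\ll t^N\psi(t)$, and $w$ converges.
\end{proof}

\begin{theorem}\label{thm:compact}
For every $S>3$ the set $\X$ is compact.
\end{theorem}

\begin{proof}
Since $\overline{\X}$ is compact, it suffices to show that each $u\in\overline{\X}$ lies in $\X$. If $\mathcal I$ has no zero other than $0$, then by the Nullstellensatz it contains all forms of some degree $N$. By \eqref{eq:symbols}, Lemma~\ref{lem:majorant} applies, with $\Lambda$ the set of all multi-indices of length $N$.

Otherwise take the coordinates $z$ and a large $N\ge2$ as in Lemma~\ref{lem:key}. Let $\Lambda$ consist of all multi-indices of length $N$ except $(N,0,0)$ and $(0,N,0)$. The only longer multi-indices outside $\Lambda+\mathbb Z_{\ge0}^3$ are $(k,0,0)$ and $(0,k,0)$. So parts (a) and (b) of Lemma~\ref{lem:key}, with \eqref{eq:symbols}, are exactly the two hypotheses of Lemma~\ref{lem:majorant}.

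In both cases $u$ converges. Its sum is a real analytic function with $H=E_0=0$ near the origin, so its graph is a local solution.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:proof}

We use the following result of Cartan~\cite{Cartan}. A connected minimal hypersurface of $S^4$ with three distinct constant principal curvatures is locally congruent to the minimal tube around the Veronese surface. This tube is Cartan's minimal hypersurface, and its principal curvatures are $0,\pm\sqrt3$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Section~\ref{sec:reduction}, $M$ has $S>3$, and so $\X$ is not empty. The function
\[
F(u)=\tr\bigl(D^2u(0)^3\bigr)
\]
is continuous on $\X$. Its values are exactly the values taken by $f$ at all points of all local solutions. By Theorem~\ref{thm:compact}, $F$ attains its maximum at a point of some local solution, and this point is a maximum of $f$ on that solution. The same holds for the minimum of $F^2$.

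Consider first the minimum of $F^2$. If $f\ne0$ there, then $df=0$, and Lemma~\ref{lem:critical} gives $\Delta f^2=6(3-S)f^2<0$, which is impossible at a minimum. So $f$ vanishes at that point, and $S\ge6$ by Lemma~\ref{lem:zero}.

Now consider the maximum of $F$. Since $S\ge6$, Lemma~\ref{lem:critical} shows that it is not positive. Reversing the normal changes the sign of $f$, so $F\equiv0$ on $\X$.

In particular $f\equiv0$ on $M$, and the principal curvatures of $M$ are the constants $0,\pm\sqrt{S/2}$. Cartan's result finishes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}
If $S\le3$, then \eqref{eq:simons} gives $S\in\{0,3\}$ and $\nabla h=0$, so the principal curvatures are constant. If $S>3$, they are everywhere distinct by Lemma~\ref{lem:chang}. Theorem~\ref{thm:main} then shows that the hypersurface is locally Cartan's, and $S=6$.
\end{proof}

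\end{document}
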